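\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\wcat}{\operatorname{\mathit{w}cat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Sq}{\mathit{Sq}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}

\title{The L-S category of $Sp(3)$ from an Adem relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the weak, ordinary and strong L-S categories of $Sp(3)$ are equal to $5$. A null-homotopy of the $5$-fold reduced diagonal would produce a complex violating the relation $\Sq^2\Sq^4\Sq^2=\Sq^4\Sq^4+\Sq^7\Sq^1$, and the non-zero squares needed to see this are read off from a complex projective space. The same argument with $\Sq^2\Sq^2=\Sq^3\Sq^1$ gives $\wcat(Sp(n))\geq n+2$ for $n\geq4$.
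\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected based CW complex. Its L-S category $\cat(X)$ is at most $m$ when $m+1$ open sets, each contractible in $X$, suffice to cover it. Two companion invariants bound it from either side. The weak category $\wcat(X)$ is at most $m$ when the reduced diagonal $\rD_{m+1}:X\to\wedge^{m+1}X$ is null-homotopic. The strong category $\Cat(X)$, by a theorem of Ganea \cite{Ganea:strong}, is at most $m$ when the homotopy type of $X$ can be built from a point by attaching $m$ cones in succession. One always has $\wcat(X)\leq\cat(X)\leq\Cat(X)$.

The computation of these numbers for manifolds such as Lie groups heads Ganea's list of problems \cite{Ganea:problems}. For the symplectic groups, Schweitzer \cite{Schweitzer} obtained $\cat(Sp(2))=3$, and Singhof \cite{Singhof} obtained $\cat(Sp(n))\geq n+1$ for $n\geq2$. Our purpose is to give a simpler proof of the next case, which is due to Iwase and Mimura \cite{IM} and to Fern\'andez-Su\'arez, G\'omez-Tato, Strom and Tanr\'e \cite{FGST}.

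\begin{Thm}\label{thm:main}
Each of $\wcat(Sp(3))$, $\cat(Sp(3))$ and $\Cat(Sp(3))$ equals $5$.
\end{Thm}

The method also recovers the general estimate of \cite{IM}.

\begin{Thm}\label{thm:general}
If $n\geq3$, then $\wcat(Sp(n))\geq n+2$. The same bound therefore holds for $\cat(Sp(n))$ and $\Cat(Sp(n))$.
\end{Thm}

The difficulty in Theorem \ref{thm:main} is the lower bound. Both \cite{IM} and \cite{FGST} compress $\rD_5$ to a map $S^{21}\to S^{15}$, recognise that map as the Toda bracket $\{\eta,\nu,\eta\}=\nu^2$, and check that it survives in $[Sp(3),\wedge^5Sp(3)]$. The compression meets a series of obstructions, which are removed in \cite{IM} by computing a generalised cohomology ring, and in \cite{FGST} by computing Hopf invariants for two different cell structures.

Here $\rD_5$ is neither compressed nor identified. We write it as $(1\wedge1\wedge1\wedge\rD_2)\circ\rD_4$ and apply one Adem relation in ordinary mod $2$ cohomology. No Toda bracket, Hopf invariant or table of homotopy groups is used, and no attaching map of $Sp(3)$ has to be determined.

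Several ingredients come from earlier work. Detecting a composite by a relation among squares is Adem's method \cite{Adem}, and our relation is the cohomological counterpart of the bracket used in \cite{IM,FGST}. Functional operations of the diagonal were introduced by Schweitzer \cite{Schweitzer}, and the formula for $\Sq^2w$ in Corollary \ref{cor:squares} is essentially his. The stable splitting of the top cell is used in \cite{FGST}. The upper bound is obtained from the cone decomposition of \cite{IM,FGST}, whose short construction we include. For $n\geq4$, the inequality $\cat(Sp(n))\geq n+2$ is also a case of Kishimoto's estimate for Stiefel manifolds \cite{Kishimoto}, which suggested the use of the $7$-dimensional generator in Section \ref{sec:general}.

\section{Steenrod squares in the cone of the reduced diagonal}

All homology and cohomology groups have coefficients in $\mathbb Z/2$. For a map $f:X\to Y$ with mapping cone $C_f$, we use the exact sequence
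\[
\rH^{k-1}(Y)\xrightarrow{f^*}\rH^{k-1}(X)\xrightarrow{\delta_f}\rH^k(C_f)\longrightarrow\rH^k(Y)\xrightarrow{f^*}\rH^k(X).
\]
The map $\delta_f$ is natural and commutes with Steenrod squares. For any complex $B$ we have $C_{f\wedge1_B}=C_f\wedge B$ and $\delta_{f\wedge1_B}(x\otimes b)=\delta_fx\otimes b$.

Fix $n\geq3$. Put $G=Sp(n)$ and $V_i=Sp(n)/Sp(i-1)$, so that $V_1=G$. Only the case $i=1$ of what follows is needed for Theorem \ref{thm:main}. The quasi-projective space is the subspace
\[
Q=\{\,I+u(q-1)u^*\mid u\in S^{4n-1}\subset\mathbb H^n,\ q\in Sp(1)\,\}\subset G.
\]
We recall a classical fact (see Chapter IV of \cite{SE}).

\begin{Fact}\label{fact:cohomology}
$H^*(G)$ is an exterior algebra $\Lambda(x_3,x_7,\dots,x_{4n-1})$ with $\deg x_k=k$, and the projection $G\to V_i$ identifies $H^*(V_i)$ with $\Lambda(x_{4i-1},\dots,x_{4n-1})$. The first $r$ generators restrict to generators of $H^*(Sp(r))$, and every generator has non-zero restriction to $Q$.
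\end{Fact}

We also use the standard description of $Q$ as a Thom space (see \cite{James}). Stereographic projection identifies $Sp(1)\smallsetminus\{1\}$ with $\operatorname{Im}\mathbb H$, compatibly with conjugation. Hence $Q=\Th(\xi)$, where $\xi$ is the $3$-plane bundle
\[
S^{4n-1}\times_{Sp(1)}\operatorname{Im}\mathbb H\longrightarrow\HP^{n-1}.
\]
Since $Sp(1)$ acts transitively on the unit sphere of $\operatorname{Im}\mathbb H$ with isotropy group $S^1$, the sphere bundle of $\xi$ is
\[
\pi:S(\xi)=S^{4n-1}/S^1=\CP^{2n-1}\longrightarrow\HP^{n-1}.
\]
Let $y\in H^2(\CP^{2n-1})$ and $z\in H^4(\HP^{n-1})$ be the generators.

Let $d_i:V_i\to V_i\wedge V_i$ be the reduced diagonal. As $x_{4i-1}^2=0$, we can choose a class $w_i\in\rH^{8i-2}(C_{d_i})$ which restricts to $x_{4i-1}\otimes x_{4i-1}$.

\begin{Prop}\label{prop:projective}
If $2i\leq n$, there is a homomorphism $\rH^{*+4}(C_{d_i})\to H^*(\CP^{2n-1})$ which commutes with Steenrod squares and sends $w_i$ to $y^{4i-3}$.
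\end{Prop}

\begin{proof}
The reduced diagonal of $Q$ is the composite
\[
\Th(\xi)\xrightarrow{\ j\ }\Th(\xi\oplus\xi)\xrightarrow{\ k\ }\Th(\xi\times\xi)=Q\wedge Q,
\]
where $j(v)=(v,v)$ and $k$ covers the diagonal of $\HP^{n-1}$. The map $j$ is homotopic to $v\mapsto(v,0)$, which is the second map of the Gysin cofibre sequence
\[
\Th(\pi^*\xi)\longrightarrow\Th(\xi)\longrightarrow\Th(\xi\oplus\xi).
\]
Thus $C_j\simeq\Sigma\Th(\pi^*\xi)$. The total Stiefel--Whitney class of $\xi$ is $1$, because $\xi$ has rank $3$ and its base is $3$-connected. So the Thom isomorphism $\rH^{*+4}(C_j)\cong H^*(\CP^{2n-1})$ commutes with squares.

Let $\rho$ be the composite $Q\subset G\to V_i$. Since $d_i\rho=(\rho\wedge\rho)kj$, we obtain a map $C_j\to C_{d_i}$, and this induces the required homomorphism. Indeed, Fact \ref{fact:cohomology} gives $\rho^*x_{4i-1}=U_\xi z^{i-1}$, where $U$ denotes a Thom class. The pull-back of $w_i$ to $C_j$ therefore restricts to $U_{\xi\oplus\xi}\,z^{2i-2}\neq0$ on $\Th(\xi\oplus\xi)$. It must then correspond to the only non-zero class $y^{4i-3}$ of $H^{8i-6}(\CP^{2n-1})$.
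\end{proof}

From now on we write $d=d_1:G\to G\wedge G$ and $w=w_1\in\rH^6(C_d)$. Note that $\Sq^kx_3=0$ for all $k>0$, since $H^*(G)$ vanishes in degrees $4$, $5$ and $6$.

\begin{Cor}\label{cor:squares}
$\Sq^1w=0$, \ $\Sq^4w=0$, \ $\Sq^2w=\delta_dx_7$ \ and \ $\Sq^4\Sq^2w=\delta_dx_{11}$.
\end{Cor}

\begin{proof}
By the Cartan formula all four classes restrict to zero on $G\wedge G$, so they lie in the image of $\delta_d$. The first two vanish because $H^6(G)=H^9(G)=0$. The last two are non-zero, because Proposition \ref{prop:projective} sends them to $y^2$ and $y^4$. Finally, $x_7$ and $x_{11}$ are the only non-zero classes of their degrees.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the upper bound.

\begin{Prop}[\cite{IM,FGST}]\label{prop:upper}
$\Cat(Sp(3))\leq5$.
\end{Prop}

\begin{proof}
The simply-connected space $Sp(3)/Sp(1)$ is an $S^7$-bundle over $S^{11}$, so it has the homotopy type of a complex $S^7\cup e^{11}\cup e^{18}$. By the Freudenthal theorem, $S^7\cup e^{11}$ is a suspension up to homotopy. Hence $Sp(3)$ is homotopy equivalent to an $S^3$-bundle over a base built from a point by attaching two cones.

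Attaching a cone $CA$ to the base attaches $CA\times S^3$ to the total space along $A\times S^3$, since a bundle over $CA$ is trivial. Writing $S^3=*\cup D^3$, we can do this with two cones. First attach $CA\times *$ along $A\times *$. Then attach $CA\times D^3\cong C(A*S^2)$ along the join $A*S^2=A\times D^3\cup CA\times S^2$. The fibre over the initial point takes one cone, and so $1+2+2$ cones suffice.
\end{proof}

For the lower bounds we work in the stable homotopy category. Call a class in $\rH_k(Z)$ \emph{spherical} if it is the image of the generator under a stable map $S^k\to Z$. Sums, smash products and images of spherical classes are spherical. A Lie group is parallelisable, so the Pontryagin--Thom collapse gives the following.

\begin{Fact}\label{fact:spherical}
The fundamental class of $Sp(r)$ is spherical for every $r\geq1$.
\end{Fact}

Put $m=\dim G$, and fix a stable map $s:S^m\to G$ carrying the fundamental class. The next lemma turns a null-homotopy into a non-zero $\Sq^2$.

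\begin{Lem}\label{lem:key}
Consider stable maps of finite complexes
\[
S^m\xrightarrow{\ t\ }G\wedge B\xrightarrow{\ d\wedge1\ }G\wedge G\wedge B\xrightarrow{\ g\ }Z,
\]
and put $f=(d\wedge1)t$. Let $b\in\rH^{m-7}(B)$, and assume that
\begin{enumerate}
\item[(i)] $\Sq^2b=0$, \ $t^*(x_7\otimes b)\neq0$ \ and \ $f^*=0$;
\item[(ii)] every class in $\rH_{m+1}(Z)$ is spherical.
\end{enumerate}
If $gf=0$, then there is a stable complex $W=C_g\cup e^{m+2}$ in which
\[
\Sq^2\,\delta_g(x_3\otimes x_3\otimes b)\neq0.
\]
Here $\rH^k(W)$ is identified with $\rH^k(C_g)$ by restriction for $k\leq m$.
\end{Lem}

\begin{proof}
Let $q:C_f\to S^{m+1}$ be the collapsing map, and let $e\in\rH^{m+1}(C_f)$ be the pull-back of the generator. It is non-zero because $f^*=0$. The map $t$ induces a map $C_f\to C_{d\wedge1}=C_d\wedge B$ which is the identity on $G\wedge G\wedge B$. Let $u\in\rH^{m-1}(C_f)$ be the pull-back of $w\otimes b$. Then $u$ restricts to $x_3\otimes x_3\otimes b$. Corollary \ref{cor:squares} and (i) give $\Sq^2(w\otimes b)=\delta_dx_7\otimes b$, whence
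\[
\Sq^2u=\delta_f\,t^*(x_7\otimes b)=e.
\]

As $gf=0$, the map $g$ extends to $h:C_f\to Z$. We can arrange that $e$ is not in the image of $h^*$. To do so, take $c\in\rH_{m+1}(C_f)$ with $\langle e,c\rangle=1$, so that $q_*c$ is the generator. By (ii) there is $\varphi:S^{m+1}\to Z$ with $\varphi_*q_*c=h_*c$. Replace $h$ by $h-\varphi q$, which still extends $g$. Now $h_*c=0$, so every class in the image of $h^*$ vanishes on $c$, whereas $e$ does not.

Put $W=C_h=C_g\cup e^{m+2}$. By naturality $\delta_hu$ restricts to $\delta_g(x_3\otimes x_3\otimes b)$ on $C_g$, and by exactness $\Sq^2\delta_hu=\delta_he\neq0$.
\end{proof}

\begin{Prop}\label{prop:lower}
$\rD_5:Sp(3)\to\wedge^5Sp(3)$ is stably essential.
\end{Prop}

\begin{proof}
Here $G=Sp(3)$ and $m=21$. In Lemma \ref{lem:key} take
\[
B=G\wedge G,\quad b=x_3\otimes x_{11},\quad t=\rD_3s,\quad g=1\wedge1\wedge1\wedge d:\wedge^4G\to\wedge^5G.
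\]
Then $f=\rD_4s$ and $gf=\rD_5s$. Condition (i) holds because $H^{13}(G)=0$, the product $x_7x_3x_{11}$ is the top class, and all four-fold products in $\rH^*(G)$ vanish. The lowest degrees of $\rH_*(G)$ are $3$, $7$ and $10$. So $\rH_{22}(\wedge^5G)$ is spanned by the five permutations of $[Sp(1)]^{\otimes4}\otimes[Sp(2)]$, and (ii) follows from Fact \ref{fact:spherical}.

Suppose that $\rD_5$ is stably trivial, and let $W$ be the complex given by the lemma. We have $C_g=(\wedge^3G)\wedge C_d$. Consider the class
\[
v=x_3\otimes x_3\otimes x_3\otimes w\in\rH^{15}(C_g)=\rH^{15}(W).
\]
Corollary \ref{cor:squares} and the Cartan formula give
\[
\Sq^1v=0,\qquad\Sq^4v=0,\qquad\Sq^4\Sq^2v=\delta_g(x_3\otimes x_3\otimes x_3\otimes x_{11})
\]
in $C_g$. These equations have degree at most $21$, so they hold in $W$ as well. The lemma now says that $\Sq^2\Sq^4\Sq^2v\neq0$ in $W$.

On the other hand, the Adem relations give $\Sq^2\Sq^4\Sq^2=\Sq^6\Sq^2+\Sq^5\Sq^3=\Sq^6\Sq^2$ and $\Sq^4\Sq^4=\Sq^6\Sq^2+\Sq^7\Sq^1$. Therefore
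\[
\Sq^2\Sq^4\Sq^2v=\Sq^4\Sq^4v+\Sq^7\Sq^1v=0,
\]
a contradiction.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
5\leq\wcat(Sp(3))\leq\cat(Sp(3))\leq\Cat(Sp(3))\leq5,
\]
and Theorem \ref{thm:main} is proved.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The case $n=3$ has just been settled, so let $n\geq4$. We first record the analogue of Corollary \ref{cor:squares} for $w_2\in\rH^{14}(C_{d_2})$.

\begin{Lem}\label{lem:squares}
$\Sq^1w_2=0$ and $\Sq^2w_2=\delta_{d_2}x_{15}$.
\end{Lem}

\begin{proof}
Below degree $18$, the only non-zero homogeneous classes in $\rH^*(V_2)$ are $x_7$, $x_{11}$ and $x_{15}$. Thus $\rH^{15}(C_{d_2})=0$, and $\rH^{16}(C_{d_2})$ is spanned by $\delta_{d_2}x_{15}$. Proposition \ref{prop:projective} sends $\Sq^2w_2$ to $\Sq^2y^5=y^6\neq0$.
\end{proof}

Theorem \ref{thm:general} follows from the next proposition.

\begin{Prop}
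$\rD_{n+2}:Sp(n)\to\wedge^{n+2}Sp(n)$ is stably essential for $n\geq4$.
\end{Prop}

\begin{proof}
Let $P$ be the smash product of the $n-2$ spaces $V_i$ with $1\leq i\leq n$ and $i\neq2,4$. Let $p\in\rH^{m-22}(P)$ be the tensor product of their bottom classes $x_{4i-1}$. In Lemma \ref{lem:key} take
\[
B=P\wedge V_2,\qquad b=p\otimes x_{15},\qquad Z=(G\wedge G\wedge P)\wedge V_2\wedge V_2,\qquad g=1\wedge d_2,
\]
and let $t$ be $\rD_ns$ followed by the projection $\wedge^nG\to G\wedge P\wedge V_2$. Then $f$ factors through $\rD_{n+1}$, and $gf$ factors through $\rD_{n+2}$.

Each $V_i$ has no cohomology in the three degrees just above its bottom class, and this property passes to smash products. Hence $\Sq^1p=\Sq^2p=0$. Since the bottom class of $Z$ has degree $m-2$, we also get $\rH_{m+1}(Z)=0$, which gives (ii). Condition (i) holds because $H^{17}(V_2)=0$, the class $x_7\otimes b$ contains each generator exactly once, and all $(n+1)$-fold products in $\rH^*(G)$ vanish.

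Suppose that $\rD_{n+2}$ is stably trivial, and let $W$ be given by Lemma \ref{lem:key}. By Lemma \ref{lem:squares}, the class
\[
v=x_3\otimes x_3\otimes p\otimes w_2\in\rH^{m-2}(C_g)=\rH^{m-2}(W)
\]
satisfies $\Sq^1v=0$ and $\Sq^2v=\delta_g(x_3\otimes x_3\otimes b)$. In $W$ we therefore have
\[
0\neq\Sq^2\Sq^2v=\Sq^3\Sq^1v=0,
\]
a contradiction.
\end{proof}

\begin{Rem}
There is a reason for changing the relation in this section. For $n\geq5$, restriction to $Q$ shows that $\Sq^4x_{15}=x_{19}$ in $H^*(V_4)$. So $\nu^2$ is stably trivial on the bottom cell of any smash product having $V_4$ as a factor. The injectivity asserted in Proposition 5.3 of the arXiv version of \cite{IM} thus fails for $n\geq5$. The proof above shows that the estimate deduced from it is nevertheless correct.
\end{Rem}

\end{document}
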